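# Ordered products and the Brugallé–Markwig formula for Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Brugallé and Markwig that expresses enumerative invariants of the Hirzebruch surface $\Sigma_n$ through those of $\Sigma_{n+2}$, for every $n$, bidegree and genus. We write curve counts as coefficients in an enveloping algebra, where the formula results from one substitution.

The coefficients of the formula were originally given both a tropical and a complex description. We show that the two differ for $n=2$, and that the formula requires the tropical one. We also express the tropical coefficients through the complex invariants for every $n$.

## 1. Introduction

### 1.1. Results

Abramovich and Bertram [AB01] compared the numbers of rational curves in the Hirzebruch surfaces $\Sigma_0$ and $\Sigma_2$, and Vakil [Vak00] treated curves of any genus. Brugallé and Markwig [BM16] then found a formula comparing $\Sigma_n$ and $\Sigma_{n+2}$ for all $n\ge 0$. To prove it they developed the enumerative geometry of a tropical surface in $\mathbb R^3$. We show here that the usual Correspondence Theorem in $\mathbb R^2$ is enough.

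The formula involves two kinds of numbers. The number $N_\chi(\delta)$ counts complex curves with Newton fan $\delta$ and Euler characteristic $\chi$ through generic points (Definition 2.1). The number $\mathbb T\mathcal N(u,n,d,\alpha)$ is a tropical $(1,1)$-relative invariant of $\Sigma_n$ (Definition 2.4). Exponents in a multiset or a tuple denote repetition.

**Notation 1.1.** Fix integers $n,a,b\ge0$ with $(a,b)\neq(0,0)$, and an even integer $\chi$. Put $D=a(n+1)+b$ and
$$\delta_0=\{(1,n)^a,\ (0,-1)^{an+b},\ (-1,0)^a,\ (0,1)^b\}.$$
The symbol $\delta\vdash\delta_0$ means that $\delta$ is a multiset with sum zero of the form
$$\{(1,n+2)^m,(0,-1)^{D},(-1,0)^A,(-\alpha_1,\beta_1),\dots,(-\alpha_r,\beta_r),(0,\beta_{r+1}),\dots,(0,\beta_{r+s}),(0,1)^U\},$$
where $0\le m\le a$ and $0\le A\le\min(m,b)$, with $\alpha_i,\beta_i>0$ for $i\le r$ and $\beta_i>1$ for $i>r$. To such a $\delta$ we attach
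$$\chi'=\chi-2(a+b-m-r-s-A-U),\qquad \alpha=(\alpha_1,\dots,\alpha_r),$$
$$d=(\alpha_1+\beta_1,\dots,\alpha_r+\beta_r,\beta_{r+1},\dots,\beta_{r+s},1^{U+A-b}).$$

**Theorem 1.2** (Brugallé–Markwig formula). *With terms having $U<b-A$ read as zero,*
$$N_\chi(\delta_0)=\sum_{\delta\vdash\delta_0}\binom{U}{b-A}\cdot\prod_{i=1}^r\gcd(\alpha_i,\beta_i)\cdot\prod_{i=1}^s\beta_{r+i}\cdot\mathbb T\mathcal N(a-m,n,d,\alpha)\,N_{\chi'}(\delta).$$

This is the main theorem of [BM16], with the coefficients that are used in its proof and in all its examples. It differs from the printed statement in two places. (We refer throughout to the arXiv version.)

First, we allow $m=0$, as the examples of [BM16] do.

Second, the printed statement has a count of complex curves $\mathcal N(u,n,d,\alpha)$ (Definition 4.1) in place of $\mathbb T\mathcal N(u,n,d,\alpha)$. The equality $\mathcal N=\mathbb T\mathcal N$ is asserted in [BM16, Section 3.2]. It fails for $n=2$, and the formula is then false if read literally with $\mathcal N$; see Example 1.5. The correct correspondence is the following.

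**Theorem 1.3.** *The complex invariant $\mathcal N(u,n,d,\alpha)$ is given by the tropical count that defines $\mathbb T\mathcal N(u,n,d,\alpha)$, with the base points placed in the opposite order.*

It follows that $\mathcal N=\mathbb T\mathcal N$ for $n\le1$. For every $n$, the number $\mathbb T\mathcal N$ is an explicit alternating sum of numbers $\mathcal N$ (Corollary 4.4). Thus Theorem 1.2 is, for every $n$, an identity between counts of complex curves.

**Example 1.4** (The case $n=0$). Here $\mathbb T\mathcal N$ equals $1$ if all $d_i$ equal $1$, and vanishes otherwise. So $r=s=0$ and $A=m$, and we recover the formula of Abramovich, Bertram and Vakil:
$$N_\chi(\delta_0)=\sum_{m=0}^{\min(a,b)}\binom{a+b-2m}{b-m}\,N_\chi\big(\{(1,2)^m,(0,-1)^{a+b},(-1,0)^m,(0,1)^{a+b-2m}\}\big).$$

**Example 1.5** (The case $n=2$). Take $a=2$, $b=0$ and $\chi=2$, so that $N_2(\delta_0)=10$ by [AB01]. Two fans contribute.

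- For $\delta=\{(1,4),(0,-1)^6,(-1,2)\}$ we have $N_2(\delta)=1$. The curve is the graph $y=P(x)/x^2$, with $\deg P=6$, through seven points. The coefficient is $\mathbb T\mathcal N(1,2,(3),(1))=3$.
- For $\delta=\{(1,4),(0,-1)^6,(-1,1),(0,1)\}$ we have $N_4(\delta)=7$. Each curve is a fiber through one of the points together with the graph $y=P(x)/x$, with $\deg P=5$, through the other six. The coefficient is $\mathbb T\mathcal N(1,2,(2,1),(1))=1$.

Theorem 1.2 reads $10=3\cdot1+1\cdot7$. On the other hand, the direct computation of Example 4.2 gives $\mathcal N(1,2,(2,1),(1))=4$. With this coefficient the second term alone would be $28$.

### 1.2. The method

Place the point conditions on a line. A tropical curve through them splits into one forest on each side of the line. Counting such forests is the same as reordering a product in the algebra with relations
$$e_ve_{v'}-e_{v'}e_v=\det(v,v')\,e_{v+v'}.$$
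Hence $N_\chi(\delta)$ is a sum of products of two coefficients in this algebra, one for each side.

The algebra has two endomorphisms $\theta_+$ and $\theta_-$ whose matrices on the generators are transposes of each other. We recognize $\theta_-$ in the lower coefficient for $\delta_0$, and move it to the upper coefficient, where it becomes $\theta_+$. The result is Theorem 1.2.

The only geometric input is Theorem 2.2 below, which the proof in [BM16] also uses. We need neither tropical curves in a surface in $\mathbb R^3$ nor a Correspondence Theorem for them. This removes the degenerate edges, the Riemann–Hurwitz condition, the dimension estimates and the phase-tropical limits of the original proof. No result of [BM16] is used.

### 1.3. Background and context

Points on a line of irrational slope are the basis of Mikhalkin's lattice path algorithm [Mik05]; see [CMR22] for ends of higher weight. Proposition 3.2 is an algebraic form of that algorithm, and we include its proof.

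Our Lie algebra and its substitutions come from the wall-crossing formalism of Kontsevich and Soibelman [KS06]. Tropical multiplicities appear as Lie brackets in [GPS10] and [Man15]. Ilten [Ilt12] related such substitutions to deformations of toric varieties.

Operator formulas for Severi degrees, based on a Heisenberg algebra, are due to Cooper and Pandharipande [CP17] and to Block and Göttsche [BG16]. In that setting Cooper [Coo17] recovers the Abramovich–Bertram formula and proves an analogue for $\Sigma_1$ and $\Sigma_3$. For $n=0$ there are also a tropical proof in genus zero [FM11] and a refined version [Bou19]. We know of no proof for general $n$ other than the original one.

Lemma 3.4 plays the role of the classification of vertices in [BM16, Section 4.3], where ordering by slopes is also used. In Section 4 we compute the degree of an evaluation map by valuations, in the spirit of [ST08] and [Gro14].

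**Organization of the paper.** Section 2 contains the definitions, and Section 3 the whole proof of Theorem 1.2. Section 4 concerns the complex meaning of the coefficients and proves Theorem 1.3. Section 5 contains two remarks.

## 2. Enumerative invariants of Hirzebruch surfaces

### 2.1. Toric relative invariants

A *Newton fan* is a finite multiset of non-zero vectors of $\mathbb Z^2$ with sum zero. The Newton fan of a reduced curve in $(\mathbb C^*)^2$ consists of the vectors $-(\operatorname{ord}_px,\operatorname{ord}_py)$, where $p$ runs over the punctures of its normalization.

**Definition 2.1.** Put $K=\#\delta-\chi/2$. We denote by $N_\chi(\delta)$ the number of reduced, possibly reducible, curves in $(\mathbb C^*)^2$ through $K$ generic points that have Newton fan $\delta$ and whose compactified normalization has Euler characteristic $\chi$.

This number does not change when $GL_2(\mathbb Z)$ acts on $\delta$. For non-empty $\delta$ it is zero unless $K\ge1$, which we assume from now on.

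A *tropical curve* is a trivalent graph $C$ with a map to $\mathbb R^2$. The graph may be disconnected and may have components without vertices. Each oriented edge carries a non-zero integer vector, which changes sign with the orientation, and is embedded as a segment, half-line or line in that direction. The three outgoing vectors at each vertex sum to zero.

The Newton fan of $C$ consists of the outgoing vectors of its ends. Its multiplicity $\mu_C$ is the product over all vertices of $|\det(v,v')|$, where $v,v'$ are two of the three vectors at the vertex.

We call $C$ *rigid through* $p_1,\dots,p_K\in\mathbb R^2$ if it has $K$ marked points, interior to edges and mapped to the $p_i$, such that each component of their complement is a tree with exactly one unbounded end.

**Theorem 2.2** (Correspondence Theorem; [Mik05, Theorem 1 and Lemma 4.20], and [Shu12] for ends of higher weight). *Suppose that $\delta$ contains no pair of opposite non-primitive vectors, and that the $2K$ coordinates of $p_1,\dots,p_K$ are linearly independent over $\mathbb Q$. Then $N_\chi(\delta)=\sum_C\mu_C$, where $C$ runs over the tropical curves with Newton fan $\delta$ that are rigid through $p_1,\dots,p_K$.*

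The first hypothesis excludes multiply covered components. The second ensures tropical general position.

### 2.2. Forests and tropical $(1,1)$-relative invariants

We use coordinates $(X,Y)$ on $\mathbb R^2$. Consider the semigroup
$$H=\{(j,l)\in\mathbb Z^2: l>0\}\cup\{(j,0)\in\mathbb Z^2:j>0\}.$$
A vector $(j,l)\in H$ has *height* $l$ and *slope* $j/l\in\mathbb Q\cup\{+\infty\}$. Note that $\det(v,v')>0$ exactly when $v$ has larger slope than $v'$.

Let $v_1,\dots,v_K\in H$. Choose a non-vertical line $L$ through the origin such that all the $v_i$ point strictly above $L$. Choose points $p_1,\dots,p_K$ on $L$, from left to right, such that the numbers $\det(p_i,v_i)$ are linearly independent over $\mathbb Q$.

**Definition 2.3** (Forests). Emit from each $p_i$ a ray with vector $v_i$, and let the rays grow while their tips stay on a common line parallel to $L$. When two rays with vectors $v,v'$ meet, they either cross, or merge at a *vertex* into one ray with vector $v+v'$. Any outcome $F$ of this process is a *forest with initial vectors* $(v_1,\dots,v_K)$.

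We write $\operatorname{End}(F)$ for the multiset of vectors of the final rays, and $\mu_F$ for the product of the numbers $|\det(v,v')|$ over all vertices.

The *moment* of a ray with vector $v$ is $\det(p,v)$, for any point $p$ on it. Moments add when rays merge, so the moments of the rays present at any time are linearly independent over $\mathbb Q$. For rays through a common point, a linear relation among the vectors gives the same relation among the moments. Hence parallel rays never meet, and three rays never meet at one point.

Now let $d=(d_1,\dots,d_\ell)$ be positive integers with sum $u(n+1)$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be integers with $r\le\ell$ and $0<\alpha_i<d_i$. Put $\alpha_i=0$ for $i>r$, and
$$v_i=(-\alpha_i,d_i),\qquad g_i=\gcd(\alpha_i,d_i),\qquad g(d,\alpha)=g_1\cdots g_\ell.$$
Renumber so that the slopes of $v_1,\dots,v_\ell$ are non-decreasing.

**Definition 2.4.** We set
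$$\mathbb T\mathcal N(u,n,d,\alpha)=\frac1{g(d,\alpha)}\sum_{0\le k_i\le d_i}\ \prod_{i=1}^\ell\binom{d_i}{k_i}\sum_F\mu_F,$$
where $F$ runs over the forests with initial vectors $\big(v_1+(k_1,0),\dots,v_\ell+(k_\ell,0)\big)$ and with $\operatorname{End}(F)=\{(1,n+1)^u\}$. For $u=\ell=0$ the value is $1$.

By Lemma 3.1 below, this does not depend on the base points. It is the definition of [BM16, Section 3.2] in other coordinates. A curve counted there is determined by the integers $k_i$ and by its part in the half-plane $X\ge Y$. The map $(X,Y)\mapsto(X,X-Y)$ turns that part into our forest $F$, with the same multiplicity and the same order of the base points.

## 3. Tropical enumerative geometry in an enveloping algebra

### 3.1. Ordered products

For $v=(j,l)\in H$ put $e_v=\xi^j\eta^l$. The Poisson bracket of the form $d\log\xi\wedge d\log\eta$ makes the $\mathbb Q$-span of these monomials a Lie algebra, with
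$$[e_v,e_{v'}]=\det(v,v')\,e_{v+v'}.$$
Let $\mathcal A$ be its enveloping algebra, graded by $\deg e_v=v$. From now on, all products of the $e_v$ are taken in $\mathcal A$.

For a finite multiset $\gamma$ in $H$, let $e_\gamma$ be the product of the $e_v$, $v\in\gamma$, in order of non-decreasing slope. Factors of equal slope commute, so $e_\gamma$ is well defined. By the Poincaré–Birkhoff–Witt theorem, the $e_\gamma$ form a basis of $\mathcal A$. We write $\langle P,\gamma\rangle$ for the coefficient of $e_\gamma$ in $P\in\mathcal A$.

For $\mathbf v=(v_1,\dots,v_K)\in H^K$ we put
$$e(\mathbf v)=e_{v_1}\cdots e_{v_K},\qquad \bar e(\mathbf v)=e_{v_K}\cdots e_{v_1}.$$

**Lemma 3.1.** *We have $e(\mathbf v)=\sum_F\mu_F\,e_{\operatorname{End}(F)}$, where $F$ runs over the forests with initial vectors $\mathbf v$. In particular, all coefficients of $e(\mathbf v)$ are non-negative.*

*Proof.* At each time, form the product of the $e_v$ over the rays present, read from left to right. Two neighboring rays, with $v$ on the left and $v'$ on the right, approach each other exactly when $\det(v,v')>0$. When they meet, the two terms on the right of
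$$e_ve_{v'}=e_{v'}e_v+\det(v,v')\,e_{v+v'}$$
record crossing and merging. So the sum of the products over all histories, weighted by their multiplicities, is constant in time.

A merge reduces the number of rays, and a crossing reduces the number of pairs whose slopes are out of order. Hence the process stops, and the slopes are then non-decreasing. ∎

**Proposition 3.2.** *Let $\delta$ be as in Theorem 2.2, and write $\delta=\delta^+\cup(-\delta^-)$ with $\delta^+$ and $\delta^-$ multisets in $H$. Then*
$$N_\chi(\delta)=\sum_{\mathbf v\in H^K}\langle e(\mathbf v),\delta^+\rangle\,\langle\bar e(\mathbf v),\delta^-\rangle,\qquad K=\#\delta-\chi/2 .$$

*Proof.* The edge vectors of a tropical curve with Newton fan $\delta$ are dual to lattice segments in its Newton polygon. So finitely many vectors can occur. Let $W\subset H$ be any finite set containing all of them up to sign.

Take $\varepsilon>0$ irrational and so small that all vectors of $W$ point above $L=\{Y+\varepsilon X=0\}$. Choose $p_1,\dots,p_K$ on $L$, from left to right, with coordinates linearly independent over $\mathbb Q$.

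Let $C$ be rigid through these points. Remove the marked points, and orient each resulting tree towards its unbounded end. We claim that no point $q$ of such a tree is mapped to $L$.

Suppose that $q$ is mapped to $L$, and consider the compact subtree formed by the oriented paths from marked points to $q$. The function $Y+\varepsilon X$ is non-constant on every edge. By balancing, it can attain its maximum and its minimum on this subtree only at $q$ or at marked points. It vanishes at all of these, so it vanishes identically, a contradiction.

Thus each tree lies on one side of $L$. Let $v_i\in W$ be the vector with which $C$ leaves $p_i$ upwards. The trees above $L$ form a forest with initial vectors $(v_1,\dots,v_K)$ and ends $\delta^+$. After a half-turn, the trees below $L$ form a forest with initial vectors $(v_K,\dots,v_1)$ and ends $\delta^-$. Conversely, any two such forests glue to a rigid curve, and the multiplicities multiply.

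Theorem 2.2 and Lemma 3.1 now give the formula with the sum restricted to $W^K$. Since $W$ can be enlarged at will, all other terms vanish. ∎

### 3.2. Two substitutions

The substitutions $\eta\mapsto\eta(1+\xi^{\pm1})$, with $\xi$ fixed, preserve $d\log\xi\wedge d\log\eta$ and hence the bracket. They therefore define algebra endomorphisms $\theta_\pm$ of $\mathcal A$, with
$$\theta_\pm\, e_{(j,l)}=\sum_{k=0}^l\binom lk\,e_{(j\pm k,\,l)}.$$
The coefficient of $e_{v'}$ in $\theta_-e_v$ equals the coefficient of $e_v$ in $\theta_+e_{v'}$. Call it $c(v,v')$. For any two multisets $\gamma,\gamma'$ in $H$ we get
$$\sum_{\mathbf v\in H^K}\langle e(\mathbf v),\gamma\rangle\,\langle\theta_-\bar e(\mathbf v),\gamma'\rangle=\sum_{\mathbf v\in H^K}\langle\theta_+e(\mathbf v),\gamma\rangle\,\langle\bar e(\mathbf v),\gamma'\rangle. \tag{1}$$
Indeed, both sides expand to
$$\sum_{\mathbf v,\mathbf v'}\langle e(\mathbf v),\gamma\rangle\,\prod_{i=1}^Kc(v_i,v_i')\,\langle\bar e(\mathbf v'),\gamma'\rangle.$$
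Here and below all terms are non-negative, so sums may be rearranged freely.

We apply (1) with the help of three multisets:
$$\gamma_+=\{(0,1)^b,(1,n+1)^a\},\qquad\gamma_-=\{(0,1)^{D-a},(1,1)^a\},\qquad\gamma_0=\{(0,1)^D\}.$$
The shear $\sigma(j,l)=(j,j+l)$ maps $\delta_0$ to $\gamma_+\cup(-\gamma_-)$.

**Lemma 3.3.** *If $P\in\mathcal A$ is homogeneous of degree $(a,D)$, then $\langle P,\gamma_-\rangle=\langle\theta_-P,\gamma_0\rangle$.*

*Proof.* We may assume $P=e_\gamma$. Expand $\theta_-e_\gamma$ factor by factor, and apply Lemma 3.1 to each resulting product.

If $\gamma$ contains a vector of height $0$, the rightmost initial ray has slope $+\infty$. It meets no other ray and gives an end of height $0$. So both sides vanish.

Otherwise all heights are positive, and a forest whose ends all have height $1$ has no vertex. We must then pick the term $e_{(0,1)}$ in every factor $\theta_-e_v$. This term occurs only for $v=(0,1)$ and $v=(1,1)$, each time with coefficient $1$. Given the degree of $e_\gamma$, the right side is $1$ if $\gamma=\gamma_-$, and $0$ otherwise. ∎

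**Lemma 3.4.** *Let $\gamma$ be a multiset in $H$ with sum $(0,D)$, and put $\delta=\sigma\big(\gamma\cup(-\gamma_0)\big)$. Then $\langle\theta_+e_\gamma,\gamma_+\rangle=0$ unless $\delta\vdash\delta_0$, and in that case*
$$\langle\theta_+e_\gamma,\gamma_+\rangle=\binom U{b-A}\,g(d,\alpha)\,\mathbb T\mathcal N(a-m,n,d,\alpha).$$

*Proof.* List the vectors $v_i=(j_i,l_i)$ of $\gamma$ by non-decreasing slope. By Lemma 3.1, the coefficient counts the forests with initial vectors $v_i+(k_i,0)$ and ends $\gamma_+$, each with weight $\mu_F\prod_i\binom{l_i}{k_i}$. Adding $(k_i,0)$ raises a slope by at least $0$ and at most $1$.

When the leftmost ray of a forest meets another ray, the new leftmost ray has strictly smaller slope, whether the two cross or merge. All our ends have slope $0$ or $1/(n+1)$. So if the leftmost initial ray has slope at most $0$, it meets nothing and its vector is $(0,1)$. Symmetrically, if the rightmost initial ray has slope at least $1/(n+1)$, it meets nothing and its vector is $(1,n+1)$.

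Erasing such rays one at a time, we find the following for every contributing forest.

- Each $v_i$ of slope at most $-1$ equals $(-1,1)$, has $k_i=1$, and gives an end $(0,1)$ without merging. Let $A\le b$ be the number of these vectors.
- Each $v_i$ of slope at least $1/(n+1)$ equals $(1,n+1)$, has $k_i=0$, and gives an end $(1,n+1)$ without merging. Let $m\le a$ be the number of these vectors.

Heights add at vertices, so no $v_i$ has height greater than $n+1$. Hence no slope lies strictly between $0$ and $1/(n+1)$, and the remaining $v_i$ have slope in $(-1,0]$. Since $\sum j_i=0$, we also have $A\le m$. Applying $\sigma$, these conditions give $\delta\vdash\delta_0$.

Suppose then that $\delta\vdash\delta_0$. All heights are positive, so the other $b-A$ ends $(0,1)$ are also rays that never merge. They come from vectors $v_i=(0,1)$ with $k_i=0$, and can be chosen in $\binom U{b-A}$ ways.

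Erase these rays and the $A+m$ rays above, all of which have weight $1$. What remains is one of the forests of Definition 2.4 for $(a-m,n,d,\alpha)$. Conversely, the erased rays can be put back into any such forest, crossing whatever they meet. ∎

### 3.3. Proof of Theorem 1.2

Let $K=\#\delta_0-\chi/2$. We apply Proposition 3.2 to $\sigma(\delta_0)$; only products $e(\mathbf v)$ of degree $(a,D)$ contribute. We then use Lemma 3.3, then (1), and finally we expand $e(\mathbf v)$ in the basis $(e_\gamma)$:
$$\begin{aligned}
N_\chi(\delta_0)&=\sum_{\mathbf v\in H^K}\langle e(\mathbf v),\gamma_+\rangle\,\langle\bar e(\mathbf v),\gamma_-\rangle\\
&=\sum_{\mathbf v\in H^K}\langle e(\mathbf v),\gamma_+\rangle\,\langle\theta_-\bar e(\mathbf v),\gamma_0\rangle\\
&=\sum_{\mathbf v\in H^K}\langle\theta_+e(\mathbf v),\gamma_+\rangle\,\langle\bar e(\mathbf v),\gamma_0\rangle\\
&=\sum_\gamma\langle\theta_+e_\gamma,\gamma_+\rangle\sum_{\mathbf v\in H^K}\langle e(\mathbf v),\gamma\rangle\,\langle\bar e(\mathbf v),\gamma_0\rangle .
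\end{aligned}$$
Only multisets $\gamma$ with sum $(0,D)$ contribute. By Proposition 3.2, the inner sum is the number of curves through $K$ points with Newton fan $\gamma\cup(-\gamma_0)$, or equivalently with Newton fan $\delta=\sigma(\gamma\cup(-\gamma_0))$.

By Lemma 3.4 we may restrict to $\delta\vdash\delta_0$. Then $\#\delta=D+m+A+r+s+U$ and $\#\delta_0=D+a+b$, so $K=\#\delta-\chi'/2$. The inner sum is therefore $N_{\chi'}(\delta)$. Its coefficient is given by Lemma 3.4, in which
$$g(d,\alpha)=\prod_{i=1}^r\gcd(\alpha_i,\beta_i)\cdot\prod_{i=1}^s\beta_{r+i}.$$
This is the formula. ∎

## 4. Complex $(1,1)$-relative invariants

We keep the notation $v_i$, $g_i$ of Section 2.2, with the slopes of $v_1,\dots,v_\ell$ non-decreasing. By Lemma 3.1,
$$g(d,\alpha)\,\mathbb T\mathcal N(u,n,d,\alpha)=\big\langle\theta_+(e_{v_1}\cdots e_{v_\ell}),\{(1,n+1)^u\}\big\rangle, \tag{2}$$
and Theorem 1.3 is the statement
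$$g(d,\alpha)\,\mathcal N(u,n,d,\alpha)=\big\langle\theta_+(e_{v_\ell}\cdots e_{v_1}),\{(1,n+1)^u\}\big\rangle. \tag{3}$$

### 4.1. Definition and parametrization

Let $E_n\subset\Sigma_n$ be the section at infinity, of square $-n$. Let $S_0$ be a section with $S_0\cdot E_n=1$, let $p_0\in S_0\setminus E_n$, and let $F_0$ be the fiber through $p_0$. We can choose standard coordinates $(x,y)$ in which
$$E_n=\{y=\infty\},\qquad F_0=\{x=\infty\},\qquad S_0=\{w=0\},\quad\text{where } w=1+xy.$$
Then $x_0=1/x$ and $y_0=w/x^{n+1}$ are coordinates along $F_0\setminus E_n$, centered at $p_0$.

**Definition 4.1** ([BM16, Section 2.3]). The number $\mathcal N(u,n,d,\alpha)$ counts the curves disjoint from $E_n$ with the following properties.

- The curve has $u$ irreducible components. Each is rational and meets $F_0\setminus\{p_0\}$ once, transversally.
- It has exactly $r$ branches at $p_0$. The $i$-th meets $S_0$ with multiplicity $d_i+\alpha_i(n+1)$, meets $F_0$ with multiplicity $\alpha_i$, and has a prescribed generic tangent germ.
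- For each $i>r$, it has a smooth branch meeting $S_0$ with multiplicity $d_i$ at a prescribed generic point.

Prescribing the tangent germ means prescribing the value of $y_0^{\alpha_i/g_i}\big/x_0^{(d_i+\alpha_i(n+1))/g_i}$ at the center of the branch. So for every $i\le\ell$, the condition is that $x^{d_i/g_i}w^{\alpha_i/g_i}$ takes a given generic value $c_i\in\mathbb C^*$ at the center of the $i$-th branch.

On the normalization of each component, $w$ has a single pole. It has order $n+1$ and lies over $F_0\setminus\{p_0\}$. On the $i$-th branch, $w$ vanishes to order $d_i$. Since $\sum d_i=u(n+1)$, it has no other zeros. The components therefore partition $\{1,\dots,\ell\}$ into $u$ blocks, each with $\sum d_i=n+1$.

Hence the left side of (3) is a sum, over such partitions, of products of the corresponding numbers with $u=1$. The same holds for the right side, because a forest is an arbitrary superposition of its trees. So we may assume $u=1$.

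Choose a coordinate $t$ on the normalization with the pole of $w$ at $\infty$, and let $t_i$ be the center of the $i$-th branch. Since $y=(w-1)/x$ is finite wherever $x$ is finite, we have
$$w=\kappa\prod_{i=1}^\ell(t-t_i)^{d_i},\qquad x=\lambda\,Q(t)\prod_{i=1}^\ell(t-t_i)^{-\alpha_i}, \tag{4}$$
where $\kappa,\lambda\in\mathbb C^*$ and $Q$ is a monic divisor of $w-1$ of degree $1+\sum\alpha_i$.

Conversely, such data with distinct $t_i$ define a map $\mathbb CP^1\to\Sigma_n\setminus E_n$ with the required intersection multiplicities. This map is birational onto its image, because the preimage of $F_0\setminus\{p_0\}$ is one reduced point.

**Example 4.2.** Let $n=2$, $d=(2,1)$ and $\alpha=(1)$. Fix the coordinate by $t_1=0$ and $t_2=1$, and write $w-1=\kappa(t-q)Q(t)$. Then
$$w=\frac{t^2(t-1)}{q^2(q-1)},\qquad x=\lambda\,\frac{t^2+(q-1)t+q(q-1)}{t}.$$
The two conditions are
$$c_1=(x^2w)(0)=\lambda^2(1-q),\qquad c_2=x(1)=\lambda q^2.$$
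Eliminating $\lambda$ gives $c_1q^4=c_2^2(1-q)$. For generic $c_1,c_2$ this equation has four distinct roots, all different from $0$ and $1$. Both branches are smooth, so $\mathcal N(1,2,(2,1),(1))=4$.

In Definition 2.4, the possible initial vectors are $\big((1,2),(0,1)\big)$ and $\big((0,2),(1,1)\big)$. The first two rays can merge, with weight $1$. The last two never meet. So $\mathbb T\mathcal N(1,2,(2,1),(1))=1$, which is the value listed in [BM16].

In general we fix the coordinate $t$ by $t_1=0$ and $\lambda=1$. Let $B\subset\mathbb C^\ell$ be the open set of parameters $(\kappa,t_2,\dots,t_\ell)$. Let $M\to B$ be the finite cover that parametrizes the divisors $Q$. Define
$$f:M\to(\mathbb C^*)^\ell,\qquad f_i=(x^{d_i}w^{\alpha_i})(t_i).$$
We write $\deg f$ for the number of points in a generic fiber. Only the $\ell$-dimensional components of $M$ matter, and each of them maps onto $B$.

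**Lemma 4.3.** *We have $g(d,\alpha)\,\mathcal N(1,n,d,\alpha)=\deg f$.*

*Proof.* Since $f_i=c_i^{g_i}$, we only have to check that the branches with $i>r$ are smooth at a general point of each such component. If $r=0$, then $x$ has degree one and this is clear. Otherwise consider
$$\frac{x'}{x}(t_i)=\sum_{Q(q)=0}\frac1{t_i-q}-\sum_{j\le r}\frac{\alpha_j}{t_i-t_j}.$$
Fix general $t_j$ and let $\kappa\to0$. All roots of $w-1$ tend to infinity, so the first sum tends to $0$. The second is a non-zero constant. Hence $x'(t_i)$ does not vanish identically. ∎

### 4.2. Proof of Theorem 1.3

All absolute values below are non-archimedean and trivial on $\mathbb C$. For an absolute value $\nu$, let $\Gamma_\nu\subset\mathbb R$ be the group of logarithms of its non-zero values.

Let $z_1,\dots,z_\ell$ be indeterminates, and let $\tau_1,\dots,\tau_\ell\in\mathbb R$ be linearly independent over $\mathbb Q$. Exactly one absolute value on $\mathbb C(z)$ has $\log|z_i|=\tau_i$ for all $i$, because distinct monomials get distinct values. Its group is $\Gamma=\bigoplus\mathbb Z\tau_i$ and its residue field is $\mathbb C$. Let $\Omega$ be an algebraic closure of the completion. We use one standard fact.

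> **(V)** If $\mathbb K/\mathbb C(z)$ is a finite extension, then each extension $\nu$ of this absolute value to $\mathbb K$ is induced by exactly $[\Gamma_\nu:\Gamma]$ of the $[\mathbb K:\mathbb C(z)]$ embeddings of $\mathbb K$ into $\Omega$ over $\mathbb C(z)$.

Indeed, the number of these embeddings is the local degree [Neu99, Chapter II, §8]. This equals the ramification index when the residue field is algebraically closed of characteristic zero [EP05, Section 3.3].

Choose $\rho_1,\dots,\rho_\ell\in\mathbb R$, linearly independent over $\mathbb Q$, such that the points $p_i=(\rho_i/d_i,0)$ appear from left to right in the order $p_\ell,\dots,p_1$. Put $\Gamma_\rho=\bigoplus\mathbb Z\rho_i$. By (V),
$$\deg f=\sum_\nu\,[\Gamma_\nu:\Gamma_\rho], \tag{5}$$
where $\nu$ runs over the absolute values with $\log|f_i|=\rho_i$ on the function fields of the $\ell$-dimensional components of $M$. A component on which $f$ is not dominant carries no such $\nu$.

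**Step 1: each $\nu$ gives a forest.** Extend $\nu$ to an algebraic closure. The closed discs $\Delta$ with center some $t_i$ and radius $e^\tau$, $\tau\in\mathbb R$, form a tree. Its $i$-th and $j$-th branches join at $\tau=\log|t_i-t_j|$.

Let $|\cdot|_\Delta$ be the Gauss norm of $\Delta$. It is multiplicative, and $|t-q|_\Delta=\max(e^\tau,|t_i-q|)$. Put
$$h(\Delta)=(\log|x|_\Delta,\ \log|w|_\Delta)\in\mathbb R^2.$$
This map depends only on $\nu$. Let $k(\Delta)$ be the number of roots of $Q$ in $\Delta$. By (4),
$$\frac{dh}{d\tau}=\sum_{t_j\in\Delta}v_j+(k(\Delta),0),\qquad\text{and}\qquad h=(0,\log|\kappa|)+\tau\,(1,n+1)\ \text{ for }\tau\gg0. \tag{6}$$
In particular, the second coordinate of $h$ increases strictly with $\tau$.

Expand $w$ in powers of $t-t_i$; there is no constant term. The Newton polygon then shows that $w-1$ has no root in $\Delta$ if $|w|_\Delta<1$, and has as many roots in $\Delta$ as $w$ if $|w|_\Delta=1$.

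So, as long as it stays below the axis $Y=0$ and has joined no other branch, the $i$-th branch moves with vector $v_i$ along the line
$$d_iX+\alpha_iY=\log|f_i|=\rho_i.$$
The numbers $\rho_i/d_i$ decrease with $i$, and the numbers $\alpha_i/d_i$ do not increase. Hence these lines are disjoint in the half-plane $Y\le0$, and no two branches join there.

The $i$-th branch therefore reaches the axis at $p_i$, in a disc $\Delta_i$ that contains no other $t_j$ and contains exactly $d_i$ roots of $w-1$. These disjoint discs account for all $n+1$ roots. Put $k_i=k(\Delta_i)$. By (6), the map $h$ traces above the axis a forest $F$ with initial vector $v_i+(k_i,0)$ at $p_i$ and with the single end $(1,n+1)$.

The pairs $\big((k_i),F\big)$ of this kind are those counted by the right side of (3). Fix any such pair. It remains to show that the $\nu$ giving this pair contribute $\mu_F\prod\binom{d_i}{k_i}$ to (5).

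**Step 2: the factor $\mu_F$.** Parametrize each ray of $F$ as $o+\tau v$, where $v$ is its vector. There is one way to do so with $\tau$ continuous at the vertices and with $o$ of the form $(0,\tau_0)$ on the final ray. Let $\tau_V$ be the parameter of the vertex $V$. Let $\Gamma_F$ be the group generated by $\tau_0$ and the $\ell-1$ numbers $\tau_V$.

The final ray has moment $-\tau_0$. Suppose that the rays $o'+\tau v'$ and $o''+\tau v''$ merge at $V$ into $o+\tau(v'+v'')$. Then $o'=o+\tau_Vv''$, so the first ray has moment
$$\det(o,v')+\tau_V\det(v'',v').$$
By induction from the final ray, the coordinates of $o$ are integer combinations of $\tau_0$ and of the parameters of the vertices after $V$.

The initial rays have moments $\rho_i$, and moments add. So the moments of the final ray and of one incoming ray at each vertex form a basis of $\Gamma_\rho$. We have just expressed this basis through $\tau_0$ and the $\tau_V$ by a triangular integer matrix of determinant $\pm\mu_F$. Thus $\tau_0$ and the $\tau_V$ are linearly independent over $\mathbb Q$, and
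$$[\Gamma_F:\Gamma_\rho]=\mu_F.$$

**Step 3: the binomial factors.** For each vertex $V$, choose $i,j$ such that the paths from $p_i$ and $p_j$ join at $V$, and put $z_V=t_i-t_j$. The chosen pairs form a spanning tree on $\{1,\dots,\ell\}$, so $\kappa$ and the $z_V$ are coordinates on $B$. Exactly one absolute value $\nu_F$ on $\mathbb C(B)$ satisfies
$$\log|\kappa|=\tau_0,\qquad\log|z_V|=\tau_V\quad\text{for all }V.$$
By (6), every $\nu$ giving our pair extends $\nu_F$.

Now work in the field $\Omega$ attached to $\nu_F$. The parameter $\tau$ increases strictly along $F$. So the ultrametric inequality gives $\log|t_i-t_j|=\tau_V$ for all $i,j$ whose paths join at $V$. The tree of discs therefore branches as $F$ does, and by (6) the function $\log|w|_\Delta$ agrees with the coordinate $Y$ on $F$.

As in Step 1, we obtain disjoint discs $\Delta_i$ containing $d_i$ roots of $w-1$ each. These roots are simple, because $\kappa$ is transcendental over $\mathbb C(t_2,\dots,t_\ell)$. Hence exactly $\prod\binom{d_i}{k_i}$ divisors $Q$ have $k(\Delta_i)=k_i$ for all $i$. For each of them, (6) shows that $h$ traces $F$, and so $\log|f_i|=\det(p_i,v_i)=\rho_i$.

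The divisors $Q$ over $\Omega$ correspond to the embeddings into $\Omega$, over $\mathbb C(B)$, of the function fields of the components of $M$. We have just counted those that induce a $\nu$ giving our pair. By (V), these $\nu$ satisfy
$$\sum_\nu[\Gamma_\nu:\Gamma_F]=\prod_{i=1}^\ell\binom{d_i}{k_i}.$$
By Step 2, their contribution to (5) is $\mu_F\prod\binom{d_i}{k_i}$. Together with Lemma 4.3, this proves (3). ∎

**Corollary 4.4.** *Let $F$ run over all forests with initial vectors $(v_\ell,\dots,v_1)$, and write the vectors of $\operatorname{End}(F)$ as $(-\alpha_{F,i},d_{F,i})$. Then*
$$\mathbb T\mathcal N(u,n,d,\alpha)=\sum_F(-1)^{\#\operatorname{Vert}(F)}\,\mu_F\,\frac{g(d_F,\alpha_F)}{g(d,\alpha)}\,\mathcal N(u,n,d_F,\alpha_F).$$
*The forest without vertices contributes $\mathcal N(u,n,d,\alpha)$. If $n\le1$, all other terms vanish.*

*Proof.* The map $e_v\mapsto-e_v$ extends to an anti-automorphism of $\mathcal A$. Apply it to the expansion of $e_{v_\ell}\cdots e_{v_1}$ given by Lemma 3.1. This writes $e_{v_1}\cdots e_{v_\ell}$ as the sum over $F$ of $(-1)^{\#\operatorname{Vert}(F)}\mu_F$ times the product $e_{\operatorname{End}(F)}$ taken in reverse order. Now apply $\theta_+$ and use (2) and (3).

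All vectors in these forests have slope in $(-1,0]$. Of two merging vectors, one has non-zero slope and hence height at least $2$. So a forest with a vertex has an end of height at least $3$, whereas $\mathcal N$ vanishes as soon as some $d_i$ exceeds $n+1$. ∎

In Example 4.2, this identity reads $1=4-3$.

## 5. Concluding remarks

1. Step 1 of Section 4.2 shows where the difference between $\mathcal N$ and $\mathbb T\mathcal N$ comes from. If the base points are ordered as in Definition 2.4, then any two non-parallel lines $d_iX+\alpha_iY=\rho_i$ cross below the axis. Some complex curves may then tropicalize to trees with vertices below the axis, and $\mathbb T\mathcal N$ does not count those trees.

2. Identity (1) remains true when $1+\xi^{\pm1}$ is replaced by $(1+\xi^{\pm1})^k$. This suggests an approach to the comparison of $\Sigma_n$ with $\Sigma_{n+2k}$, a question raised in [BM16]. We have not worked out the analogues of Lemmas 3.3 and 3.4.

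## References

[AB01] D. Abramovich and A. Bertram, *The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$*, Contemp. Math. 276 (2001), 83–88.

[BG16] F. Block and L. Göttsche, *Fock spaces and refined Severi degrees*, Int. Math. Res. Not. (2016), no. 21, 6553–6580.

[BM16] E. Brugallé and H. Markwig, *Deformation of tropical Hirzebruch surfaces and enumerative geometry*, J. Algebraic Geom. 25 (2016), 633–702; arXiv:1303.1340.

[Bou19] P. Bousseau, *Refined floor diagrams from higher genera and lambda classes*, arXiv:1904.10311.

[CMR22] D. Corey, H. Markwig and D. Ranganathan, *Counting tropical curves in $\mathbb P^1\times\mathbb P^1$: computation & polynomiality properties*, arXiv:2212.11097.

[Coo17] Y. Cooper, *A Fock space approach to Severi degrees of Hirzebruch surfaces*, arXiv:1709.01159.

[CP17] Y. Cooper and R. Pandharipande, *A Fock space approach to Severi degrees*, Proc. London Math. Soc. 114 (2017); arXiv:1210.8062.

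[EP05] A. J. Engler and A. Prestel, *Valued Fields*, Springer, 2005.

[FM11] M. Franz and H. Markwig, *Tropical enumerative invariants of $\mathbb F_0$ and $\mathbb F_2$*, Adv. Geom. 11 (2011), 49–72.

[GPS10] M. Gross, R. Pandharipande and B. Siebert, *The tropical vertex*, Duke Math. J. 153 (2010), 297–362.

[Gro14] A. Gross, *Correspondence theorems via tropicalizations of moduli spaces*, arXiv:1406.1999.

[Ilt12] N. O. Ilten, *Mutations of Laurent polynomials and flat families with toric fibers*, SIGMA 8 (2012), 047.

[KS06] M. Kontsevich and Y. Soibelman, *Affine structures and non-Archimedean analytic spaces*, in: The Unity of Mathematics, Progr. Math. 244, Birkhäuser, 2006, 321–385.

[Man15] T. Mandel, *Scattering diagrams, theta functions, and refined tropical curve counts*, arXiv:1503.06183.

[Mik05] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005), 313–377.

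[Neu99] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[Shu12] E. Shustin, *Tropical and algebraic curves with multiple points*, in: Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkhäuser, 2012, 431–464.

[ST08] B. Sturmfels and J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. 15 (2008), 543–562.

[Vak00] R. Vakil, *Counting curves on rational surfaces*, Manuscripta Math. 102 (2000), 53–84.
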